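\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\conf}{\mathbb{C}}
\newcommand{\rng}{\mathsf{rng}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\hull}{\mathsf{hull}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\FRAbs}{$\sim$-FRA($SF$)}
\newcommand{\RAbs}{$\sim$-RA($SF$)}

\title{Bisimilarity in Fresh-Register Automata with Filled Registers\\ in Quasipolynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

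\begin{document}
\maketitle

\begin{abstract}
Murawski, Ramsay and Tzevelekos determined the complexity of bisimilarity for register and fresh-register automata under every standard register discipline but one. For automata whose registers are always filled with distinct names, they proved membership in NP and left the exact complexity open.

We reduce this problem in polynomial time to coset intersection in permutation groups. It is therefore solvable in quasipolynomial time and lies in $\mathrm{NP}\cap\mathrm{coAM}$. In particular, it is not NP-complete unless the polynomial hierarchy collapses.

Any algorithm that computes the whole bisimilarity relation also solves graph isomorphism. We give a second algorithm, which avoids this obstacle by computing only part of the relation. It runs in time $2^{O(r)}N^{O(1)}$ on inputs of size $N$ with $r$ registers. For register automata it also runs in time polynomial in $N$ and in the number of sets of registers written along paths. Whether the unrestricted problem is in P remains open.
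\end{abstract}

\section{Introduction}

A register automaton~\cite{KF94} reads names from an infinite alphabet and keeps finitely many of them for later comparison. A fresh-register automaton~\cite{Tze11} can also require that a name has never been read before. This paper is about deciding whether two configurations of such an automaton are bisimilar.

Murawski, Ramsay and Tzevelekos~\cite{MRT25} showed that the cost of this question depends on how registers are used. Registers may hold duplicates ($M$) or be pairwise distinct ($S$). They may be always filled ($F$), initially empty ($\#_0$) or erasable ($\#$). Five of the six combinations have tight bounds. The sixth, $SF$, was placed in NP, and to our knowledge that bound has not been improved since. The table shows the effect of our first result, Theorem~\ref{thm:qp}. Here QP is deterministic quasipolynomial time, and all entries apply with and without global freshness.

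\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $(M\#)$, $(M\#_0)$, $(MF)$, $(S\#)$ & $(S\#_0)$ & $(SF)$\\\hline
\cite{MRT25} & EXPTIME-complete & PSPACE-complete & in NP\\\hline
this paper & & & in $\mathrm{QP}\cap\mathrm{NP}\cap\mathrm{coAM}$\\\hline
\end{tabular}
\end{center}

The NP algorithm of~\cite{MRT25} guesses generators for the symmetries of bisimilarity. We compute them by partition refinement. Each round has to find the permutations of names that carry one set of successor classes onto another, and this is an intersection of two cosets. Babai's algorithm~\cite{Bab16} then gives quasipolynomial time. A recent preprint of Hajiaghayi and JafariRaviz~\cite{HJ26} lowers the bound to $N^{O(\log N)}$.

This method computes the whole relation, so it cannot be made polynomial without putting graph isomorphism in P (Remark~\ref{rem:gi}). To compare two given configurations, however, we need only the permutations that can arise in their bisimulation game. These respect the order in which names were stored. We show that a coset containing all such permutations, and possibly some other correct ones, can be found by dynamic programming over sets of registers.

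The resulting algorithm (Theorem~\ref{thm:p}) uses only the basic polynomial-time operations on permutation groups. It takes time $2^{O(r)}N^{O(1)}$, whereas enumerating register matchings costs $2^{O(r\log r)}N^{O(1)}$. It is polynomial for register automata with polynomially many \emph{write sets}, that is, sets of registers written along a path. This class allows any number of registers and arbitrary nondeterministic branching, and it contains the automata for which computing the whole relation is as hard as graph isomorphism.

One would like to drop the condition on write sets and obtain P-completeness for all of $SF$. We do not achieve this. Remark~\ref{rem:open} identifies the missing step.

\paragraph{Related Work.}
The representation of equivalences by cosets and the polynomial bound on the depth of Attacker's strategies both come from~\cite{MRT25}. For deterministic automata, equivalence is in P~\cite{MRT18}. This has been carried over to automata that permute their registers~\cite{BFGT25} and to strong nominal automata~\cite{Fuj26}. Those algorithms follow the unique answer to each move, which nondeterminism rules out. Partition refinement with groups of name symmetries goes back to work on history-dependent automata~\cite{FMP02}.

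Our refinement step is a form of \emph{multiple-coset isomorphism}, introduced by Grohe, Neuen, Schweitzer and Wiebking~\cite{GNSW18}. The enlargement of the permutation domain in Lemma~\ref{lem:wreath} is their idea; see also~\cite{Wie20}. Dynamic programming over subsets with cosets as values is due to Luks~\cite{Luk99}, and Schweitzer and Wiebking~\cite{SW19} solved multiple-coset isomorphism in simply exponential time. Section~\ref{sec:guided} adds a version that uses only a prescribed family of subsets and has a one-sided guarantee. Lemma~\ref{lem:upto} is an instance of bisimulation up to equivalence~\cite{San98}.

\paragraph{Structure.}
Section~\ref{sec:prelims} fixes notation and states the results we use. Section~\ref{sec:qp} proves the quasipolynomial and coAM bounds. Section~\ref{sec:guided} develops the dynamic programs, and Section~\ref{sec:p} applies them to automata. Two routine proofs are in the appendix.

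\section{Preliminaries}\label{sec:prelims}

We write $[i,j]$ for $\{i,\dots,j\}$, which is empty if $j<i$.

\subsection{Fresh-register automata}

Fix an infinite set $\D$ of \emph{names}. Only the discipline $SF$ is considered.

\begin{defi}
An $r$-FRA($SF$), where $r\ge1$, is a triple $\A=\langle Q,\Sigma,\delta\rangle$ of finite sets of states, tags and transitions. A \emph{configuration} is a triple $(q,\rho,H)$, where $q\in Q$, the \emph{history} $H\subseteq\D$ is finite, and the \emph{assignment} $\rho:[1,r]\to H$ is injective. There is a \emph{move} $(q,\rho,H)\xr{t,d}(q',\rho',H\cup\{d\})$ if $\delta$ contains a transition of one of the following kinds:
\begin{enumerate}
\item $q\xr{t,i}q'$ with $i\in[1,r]$, where $d=\rho(i)$ and $\rho'=\rho$;
\item $q\xr{t,j^\bullet}q'$ with $j\in[0,r]$, where $d\notin\rng(\rho)$ and $\rho'=\rho[j\mapsto d]$;
\item $q\xr{t,j^\circledast}q'$ with $j\in[0,r]$, where $d\notin H$ and $\rho'=\rho[j\mapsto d]$.
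\end{enumerate}
Here $\rho[0\mapsto d]=\rho$. A transition of the second or third kind with $j\ne0$ \emph{writes} register $j$. An $r$-RA($SF$) has no transitions of the third kind.
\end{defi}

Permutations of $\D$ act on configurations by renaming, and they take moves to moves.

\subsection{Bisimilarity}

We only compare configurations with a common history. Equally labelled moves preserve this property. For a relation $E$, let $\Phi(E)$ consist of the pairs in $E$ such that every move of either component is matched by an equally labelled move of the other, with the two targets related by $E$. The operator $\Phi$ is monotone and takes equivalences to equivalences.

A relation $E$ is a \emph{bisimulation} if $\Phi(E)=E$, and \emph{bisimilarity} $\sim$ is the largest one. Let $\sim_0$ relate all configurations with a common history, and put ${\sim_{k+1}}=\Phi(\sim_k)$. Thus $\kappa\sim_k\kappa'$ says that Defender can survive $k$ rounds of the bisimulation game. All these relations are invariant under renaming.

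\begin{defi}
The problem \FRAbs\ asks, given $\A$ and configurations $\kappa_1^0,\kappa_2^0$ with a common history $H_0$, whether $\kappa_1^0\sim\kappa_2^0$. The problem \RAbs\ is its restriction to register automata. We write $N$ for the size of the input.
\end{defi}

Histories do not affect the behaviour of a register automaton. In \RAbs\ we may therefore enlarge $H_0$ and assume that $|H_0|>2r$.

\begin{thm}[{\cite[Section~7]{MRT25}}]\label{thm:mrt}
\FRAbs\ is in NP. Moreover, there is an absolute constant $c\in\mathbb N$ such that, for $B=c(r|Q|^2+r^3|Q|)$, we have $\kappa_1^0\sim\kappa_2^0$ if and only if $\kappa_1^0\sim_B\kappa_2^0$.
\end{thm}

\subsection{Groups and permutations}

Permutations act on the left. A \emph{coset} is either the empty set or a set $gG$ with $G$ a permutation group. It is represented by $g$ and generators of $G$. If $C$ is a coset then so is $aCb$. We write $\hull(X)$ for the least coset containing $X$. For nonempty cosets $g_iG_i$,
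\[
\hull\Big(\bigcup\nolimits_i g_iG_i\Big)=g_1\big\langle G_i,\ g_1^{-1}g_i : i\ge1\big\rangle .
\]
In polynomial time one can test membership in a coset, compute the subcoset on which given points have given images, and shorten a list of generators to length quadratic in the degree~\cite{FHL80,Ser03}. We do the last of these after every operation.

If a group $\Gamma$ acts on a set $Y$, we write $T(y,y')=\{g\in\Gamma\mid gy=y'\}$ for the \emph{transporter}. For subsets of $Y$ we likewise write $T(A,A')=\{g\in\Gamma\mid gA=A'\}$. Transporters are cosets. We call $Y$ \emph{effective} if $T(y,y')$ can be computed in polynomial time from descriptions of $y$ and $y'$. Equality in $Y$ can then be tested, by asking whether $T(y,y')$ contains the identity.

\emph{Coset intersection} is the problem of computing $C_1\cap C_2$ from cosets $C_1,C_2\subseteq\Sym(\Omega)$.

\begin{thm}\label{thm:ci}
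Let $s=|\Omega|$.
\begin{enumerate}
\item Coset intersection is solvable in deterministic time $\exp((\log s)^{O(1)})$, up to a factor polynomial in the input length~\cite{Bab16,HBD17}.
\item Emptiness of $C_1\cap C_2$ is in AM~\cite{BM88}.
\end{enumerate}
\end{thm}

Coset intersection is an instance of string isomorphism on $s^2$ positions: $C_1\times C_2$ acts on $\Omega^2$, and $(g_1,g_2)$ preserves the diagonal exactly when $g_1=g_2$. Hence the string isomorphism algorithm of~\cite[Theorem~1.3]{HJ26} improves the bound in (1) to $s^{O(\log s)}$.

\section{Quasipolynomial bound for filled registers (FRA($SF$))}\label{sec:qp}

The following theorem combines Propositions~\ref{prop:red} and~\ref{prop:coam} with Theorems~\ref{thm:mrt} and~\ref{thm:ci}.

\begin{thm}\label{thm:qp}
\FRAbs\ and \RAbs\ are polynomial-time Turing reducible to coset intersection. They are solvable in deterministic time $\exp((\log N)^{O(1)})$ and belong to $\mathrm{NP}\cap\mathrm{coAM}$. With the algorithm of~\cite{HJ26}, the time is $N^{O(\log N)}$.
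\end{thm}

\subsection{A finite supply of names}

Fix an instance, let $B$ be as in Theorem~\ref{thm:mrt}, and put
\[
n=|H_0|+B,\qquad V=[1,n],\qquad \Gamma=\Sym(V).
\]
After renaming, $V\subseteq\D$ and $H_0=[1,|H_0|]$. Let $\conf$ be the set of configurations whose history is contained in $V$, equipped with the moves that read names from $V$. We write $\approx$ and $\approx_k$ for bisimilarity and its approximants in this finite system. From now on $\Phi$ also refers to this system.

\begin{lem}\label{lem:finite}
The statements $\kappa_1^0\sim\kappa_2^0$, \ $\kappa_1^0\approx\kappa_2^0$ and $\kappa_1^0\approx_B\kappa_2^0$ are equivalent.
\end{lem}

The proof is in the appendix. Although $\conf$ is exponentially large, it has at most $n|Q|$ orbits under $\Gamma$. Indeed, as assignments are total and injective, each orbit contains exactly one \emph{base configuration}
\[
b_{q,h}=(q,\mathrm{id}_{[1,r]},[1,h])\qquad(q\in Q,\ r\le h\le n).
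\]
This is where the discipline $SF$ is needed.

\subsection{Tables and signatures}

Let $E$ be a $\Gamma$-invariant equivalence on $\conf$, and put
\[
T_E(\kappa,\kappa')=\{g\in\Gamma\mid (g\kappa,\kappa')\in E\}.
\]
This is the transporter between the classes $[\kappa]$ and $[\kappa']$ in $\conf/E$.

\begin{defi}
The \emph{table} of $E$ lists the cosets $T_E(b,b')$ for all base configurations $b,b'$. The \emph{signature} of $\kappa\in\conf$ is
\[
\sig_E(\kappa)=\{[\kappa]\}\cup\{(t,d,[\kappa'])\mid \kappa\xr{t,d}\kappa',\ d\in V\}.
\]
It is a subset of $Y_E=(\conf/E)\uplus(\Sigma\times V\times\conf/E)$, on which $\Gamma$ acts componentwise, fixing tags.
\end{defi}

The table of $\approx_0$ is immediate. Its entry for $(b_{q,h},b_{q',h'})$ is the setwise stabiliser of $[1,h]$ if $h=h'$, and is empty otherwise.

\begin{lem}\label{lem:sig}
Given the table of $E$, the set $Y_E$ is effective. Signatures have at most $1+n|\delta|$ elements and can be listed in polynomial time. Moreover, $\Phi(E)$ is an invariant equivalence, and
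\[
T_{\Phi(E)}(b,b')=T(\sig_E(b),\sig_E(b')).
\]
\end{lem}
\begin{proof}
Describe a class by any of its members. From $\kappa$ we can read off $x\in\Gamma$ and a base configuration $b$ with $\kappa=xb$. Invariance gives
\[
T_E(xb,x'b')=x'\,T_E(b,b')\,x^{-1}.
\]
The transporter from $(t,d,[\kappa])$ to $(t,d',[\kappa'])$ is the subcoset of $T_E(\kappa,\kappa')$ sending $d$ to $d'$. Elements with different tags, or in different summands, have an empty transporter. So $Y_E$ is effective.

Each transition and each name give at most one move, which bounds the size of a signature. Finally, $(\kappa,\kappa')\in\Phi(E)$ holds exactly when $\sig_E(\kappa)=\sig_E(\kappa')$, and $\sig_E(g\kappa)=g\,\sig_E(\kappa)$. The remaining claims follow.
\end{proof}

\subsection{Refinement by coset intersection}

It remains to pass from transporters of elements to transporters of sets. We adapt the construction of~\cite{GNSW18}.

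\begin{lem}\label{lem:wreath}
Let $Y$ be an effective $\Gamma$-set, and let $A,A'\subseteq Y$ be given as lists of length at most $m$. Then $T(A,A')$ can be computed in polynomial time with one coset intersection of degree at most $nm$.
\end{lem}
\begin{proof}
Remove repetitions. If $|A|\neq|A'|$, the answer is empty. Otherwise we may write $A=\{y_1,\dots,y_m\}$ and $A'=\{y'_1,\dots,y'_m\}$. Let $K$ consist of the permutations of $V\times[1,m]$ of the form
\[
(v,i)\mapsto(g_i(v),\pi(i)),\qquad\text{where }\pi\in\Sym([1,m])\text{ and }g_i\in T(y_i,y'_{\pi(i)})\text{ for all }i.
\]
The set $K$ is nonempty exactly when every $\Gamma$-orbit meets $A$ and $A'$ in equally many elements. In that case we obtain some $k\in K$ by pairing up elements within each orbit. Then $K=kK_0$, where $K_0$ is the group defined like $K$ with $A$ in place of $A'$.

The group $K_0$ has the following generators. For each $i$, take generators of $T(y_i,y_i)$, acting on $V\times\{i\}$. For each $i<j$ with $T(y_i,y_j)\ne\emptyset$, choose $s$ in that coset and take the permutation that maps $(v,i)$ to $(sv,j)$ and $(v,j)$ to $(s^{-1}v,i)$, fixing all other points. The first kind generate all elements with $\pi=\mathrm{id}$, and products of the second kind realise every possible $\pi$.

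Let $D=\Gamma\times\Sym([1,m])$ act coordinatewise on $V\times[1,m]$. An element $(g,\pi)$ of $D$ belongs to $K$ exactly when $gy_i=y'_{\pi(i)}$ for all $i$. So $T(A,A')$ is the image of $K\cap D$ under the projection $D\to\Gamma$.
\end{proof}

\begin{prop}\label{prop:red}
\FRAbs\ is solvable in polynomial time with an oracle for coset intersection.
\end{prop}
\begin{proof}
Compute the tables of $\approx_0,\dots,\approx_B$ in turn. By Lemmata~\ref{lem:sig} and~\ref{lem:wreath}, each round takes at most $(n|Q|)^2$ intersections of degree at most $n(1+n|\delta|)$. Accept if $T_{\approx_B}(\kappa_1^0,\kappa_2^0)$ contains the identity. This is correct by Lemma~\ref{lem:finite}, and both $n$ and $B$ are polynomial in $N$.
\end{proof}

\begin{prop}\label{prop:coam}
\FRAbs\ is in coAM.
\end{prop}
\begin{proof}
An intersection $g_1G_1\cap g_2G_2$ can be computed from polynomially many emptiness tests. To find one element, fix the images of the points one at a time, keeping the intersection nonempty. In the same way find, for each pair of points $i,j$, an element of $G_1\cap G_2$ that fixes all points before $i$ and sends $i$ to $j$, if there is one. These elements generate $G_1\cap G_2$. So Proposition~\ref{prop:red} holds with an oracle for emptiness.

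To prove non-bisimilarity, Merlin sends all the oracle answers, with a common element for each intersection that he declares nonempty. Arthur checks these elements and checks that the algorithm rejects on these answers. They then run the protocol of Theorem~\ref{thm:ci}(2) in parallel, with exponentially small error, for the intersections declared empty. If the configurations are bisimilar, one of those declarations must be false, and Arthur rejects with high probability. Protocols with constantly many rounds define the class AM~\cite{BM88}.
\end{proof}

Since $\mathrm{NP}\subseteq\mathrm{coAM}$ implies a collapse of the polynomial hierarchy~\cite{BHZ87}, we obtain the following.

\begin{cor}
If \RAbs\ or \FRAbs\ is NP-hard, then the polynomial hierarchy collapses to its second level and $\mathrm{NP}\subseteq\mathrm{QP}$.
\end{cor}

\begin{rem}\label{rem:gi}
Computing the tables is at least as hard as graph isomorphism; a similar observation about graph automorphism is made in~\cite[Section~6]{MRT25}. For a graph $G$ on $[1,r]$, take transitions $p^G\xr{t,i}s_i^G$ for all $i$, and $s_i^G\xr{t,j}\mathit{end}$ whenever $i$ and $j$ are adjacent. Then $(p^G,\rho,H)$ and $(p^{G'},\rho',H)$ are bisimilar exactly when $\rho^{\prime-1}\circ\rho$ is an isomorphism from $G$ to $G'$. So the table entry for these two states is nonempty exactly when the graphs are isomorphic. Yet for given $\rho$ and $\rho'$ the question is easy. The next two sections exploit this difference.
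\end{rem}

\section{Computing with guided permutations}\label{sec:guided}

Let $\F$ be an explicitly listed family of subsets of $V$, containing $\emptyset$ and $V$.

\begin{defi}
A permutation $g\in\Gamma$ is \emph{guided} by $\F$ if there is an enumeration $v_1,\dots,v_n$ of $V$ whose initial segments $S_l=\{v_1,\dots,v_l\}$ satisfy $S_l\in\F$ and $gS_l\in\F$ for all $l\in[0,n]$. A coset $J$ \emph{approximates} a coset $C$ if $J\subseteq C$ and $J$ contains every guided element of $C$.
\end{defi}

The guided elements of a coset need not form a coset, and we never try to isolate them. Instead we take hulls of partial solutions. A hull may contain unguided elements, but it cannot leave a coset of correct solutions.

\begin{lem}\label{lem:gint}
Given cosets $C_1,C_2\subseteq\Gamma$, a coset $C_1\sqcap C_2$ approximating $C_1\cap C_2$ can be computed in time polynomial in $n$ and $|\F|$.
\end{lem}
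\begin{proof}
Assume that $C_1$ and $C_2$ are nonempty, being cosets of groups $G_1$ and $G_2$. Regard $C_1\times C_2$ as a coset acting on two disjoint copies of $V$. For $S,S'\in\F$ of equal size, put
\[
P(S,S')=\{(g_1,g_2)\in C_1\times C_2\mid g_1S=S'\text{ and }g_1|_S=g_2|_S\}.
\]
If this set is nonempty, it is a coset of the group $\{(a_1,a_2)\in G_1\times G_2\mid a_1S=S,\ a_1|_S=a_2|_S\}$.

We compute cosets $J(S,S')$ in order of increasing $|S|$. Let $J(\emptyset,\emptyset)=C_1\times C_2$, and otherwise
\[
J(S,S')=\hull\Big(\bigcup_{v,v'}\{(g_1,g_2)\in J(S\setminus\{v\},S'\setminus\{v'\})\mid g_1(v)=g_2(v)=v'\}\Big),
\]
where $v\in S$ and $v'\in S'$ range over the points with $S\setminus\{v\},\,S'\setminus\{v'\}\in\F$. Each term is obtained by prescribing the images of two points, so the computation is polynomial.

By induction every term lies in the coset $P(S,S')$, and hence so does $J(S,S')$. If $g\in C_1\cap C_2$ is guided, with initial segments $S_l$, then $(g,g)\in J(S_l,gS_l)$ by induction on $l$. Since $P(V,V)=\{(g,g)\mid g\in C_1\cap C_2\}$, the first projection of $J(V,V)$ is as required.
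\end{proof}

We cannot combine this with Lemma~\ref{lem:wreath}, because $\F$ gives no guidance on the index set $[1,m]$. Instead we use $\F$ to break a set into pieces that a guided permutation has to respect.

\begin{lem}\label{lem:gset}
Let $Y$ be an effective $\Gamma$-set, and let $A,A'\subseteq Y$ be nonempty and given as lists. A coset approximating $T(A,A')$ can be computed in time polynomial in $n$, $|\F|$ and the size of the lists.
\end{lem}
\begin{proof}
Write $\Gamma_S$ for the pointwise stabiliser of $S\subseteq V$. For $y\in A$, $S,U\in\F$ and $v\in V\setminus S$, define
\[
A(y,S)=A\cap\Gamma_S\,y,\qquad
A(y,S,v,U)=A\cap\{sy\mid s\in\Gamma_S,\ s^{-1}(v)\in U\}.
\]
Let $O_1,\dots,O_k$ be the $\Gamma$-orbits that meet $A\cup A'$, and put $A_i=A\cap(O_1\cup\dots\cup O_i)$. Let $\Z$ be the family of all nonempty sets of these three forms. Define $\Z'$ from $A'$ in the same way, with the same order of orbits.

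Both families have polynomial size and can be computed in polynomial time. For example, $z\in A$ lies in $A(y,S,v,U)$ exactly when, for some $u\in U$, the coset $T(y,z)$ has an element that fixes $S$ pointwise and sends $u$ to $v$.

\emph{The algorithm.} For $Z\in\Z$ and $Z'\in\Z'$ we compute a coset $J(Z,Z')$, in order of increasing $|Z|$. It is empty if $|Z|\ne|Z'|$. For singletons, $J(\{y\},\{y'\})=T(y,y')$. In all other cases,
\[
J(Z,Z')=\hull\Big(\bigcup J(Z_1,Z_1')\sqcap J(Z_2,Z_2')\Big),
\]
where the union is over all partitions $Z=Z_1\uplus Z_2$ and $Z'=Z_1'\uplus Z_2'$ with $Z_1,Z_2\in\Z$ and $Z_1',Z_2'\in\Z'$. By Lemma~\ref{lem:gint} this takes polynomial time. By induction, $J(Z,Z')$ is contained in the coset $T(Z,Z')$. We output $J(A,A')$, which is defined because $A=A_k$ and $A'=A'_k$.

\emph{Guided elements are retained.} Let $g\in T(A,A')$ be guided, with enumeration $v_1,\dots,v_n$ and initial segments $S_l$. Call $Z\subseteq A$ \emph{good} if it is empty, or if $Z\in\Z$, $gZ\in\Z'$ and $g\in J(Z,gZ)$. The recurrence gives the following rule.
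\begin{quote}
$(*)$\quad If $Z\in\Z$, $gZ\in\Z'$ and $Z$ is a disjoint union of two good sets, then $Z$ is good.
\end{quote}
Conjugating by $g$ shows that
\[
gA(y,S)=A'(gy,gS),\qquad gA(y,S,v,U)=A'(gy,gS,gv,gU),\qquad gA_i=A'_i.
\]
Hence the first two hypotheses of $(*)$ hold for every nonempty set of one of these forms in which $S$ and $U$ are among the $S_l$.

We show by downward induction on $l$ that $A(y,S_l)$ is good for all $y\in A$. For $l=n$ this set is $\{y\}$, which is good. For $l<n$, put $v=v_{l+1}$ and $Z_j=A(y,S_l,v,S_j)$. Then $Z_0=\emptyset$, $Z_n=A(y,S_l)$, and
\[
Z_j=Z_{j-1}\cup(A\cap\Omega_j),\qquad\text{where }\Omega_j=\{sy\mid s\in\Gamma_{S_l},\ s(v_j)=v\}.
\]
The permutations $s$ in the definition of $\Omega_j$, if there are any, form a right coset $\Gamma_{S_{l+1}}s_0$. So $\Omega_j$ is empty or a single orbit of $\Gamma_{S_{l+1}}$. This has two consequences. First, $A\cap\Omega_j$ is empty or of the form $A(z,S_{l+1})$, and is therefore good. Second, since orbits are equal or disjoint, $A\cap\Omega_j$ is contained in $Z_{j-1}$ or disjoint from it. By $(*)$ and induction on $j$, every $Z_j$ is good. This completes the induction on $l$.

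Taking $l=0$ shows that each $A\cap O_i$ is good. By $(*)$, so are $A_1,\dots,A_k$. Thus $g\in J(A,A')$.
\end{proof}

\section{Polynomial bound for automata with few write sets}\label{sec:p}

\begin{defi}
The \emph{write set} of a path in the transition graph of $\A$ is the set of registers written by its transitions. Paths may start at any state and may be empty. Let $\W$ be the family of all write sets, and put $w=|\W|$.
\end{defi}

A search through the pairs (state, write set) computes $\W$ in time polynomial in $N$ and $w$.

\begin{thm}\label{thm:p}
\leavevmode
\begin{enumerate}
\item \FRAbs\ and \RAbs\ are solvable in time $2^{O(r)}N^{O(1)}$.
\item \RAbs\ is solvable in time $(Nw)^{O(1)}$. So are the instances of \FRAbs\ with $|H_0|>2r$.
\end{enumerate}
\end{thm}

Both parts come from one algorithm, run with different families of register sets. We keep the notation of Section~\ref{sec:qp}.

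\subsection{Partial refinement}

Let $\R$ be a family of subsets of $[1,r]$ containing $\emptyset$ and $[1,r]$, and put
\[
\F=\{X\cup[r+1,k]\mid X\in\R,\ r\le k\le n\}.
\]

\begin{defi}
A pair $((q_1,\rho_1,H),(q_2,\rho_2,H))$ is \emph{$\R$-ordered} if $H$ has an enumeration such that $\rho_1^{-1}(I)\in\R$ and $\rho_2^{-1}(I)\in\R$ for every initial segment $I$.
\end{defi}

\begin{lem}\label{lem:frames}
Every $\R$-ordered pair in $\conf$ can be written as $(x_1b_1,x_2b_2)$, where $b_1,b_2$ are base configurations, $x_1,x_2\in\Gamma$, and $x_2^{-1}x_1$ is guided by $\F$.
\end{lem}
\begin{proof}
Extend the enumeration of $H$ to an enumeration $d_1,\dots,d_n$ of $V$, with the names outside $H$ last. Let $x_i$ agree with $\rho_i$ on $[1,r]$, and let $x_i(r+1),\dots,x_i(n)$ list the remaining names in that order. Then $x_ib_{q_i,|H|}=(q_i,\rho_i,H)$, and $x_i^{-1}\{d_1,\dots,d_l\}\in\F$ for all $l$. The enumeration $v_l=x_1^{-1}(d_l)$ shows that $x_2^{-1}x_1$ is guided.
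\end{proof}

Approximating the entries of a table separately may destroy transitivity. The next lemma restores it. It is essentially the construction of generating systems in~\cite{MRT25}, and it is proved in the appendix.

\begin{lem}\label{lem:closure}
Suppose that a coset $J(b,b')\subseteq\Gamma$ is given for each pair of base configurations. The table of the least invariant equivalence containing all pairs $(gb,b')$ with $g\in J(b,b')$ can be computed in polynomial time.
\end{lem}

\begin{prop}\label{prop:partial}
In time polynomial in $N$ and $|\R|$ one can compute the tables of invariant equivalences $E_0,\dots,E_B$ such that $E_0={\approx_0}$ and, for each $k<B$:
\begin{enumerate}
\item $E_{k+1}\subseteq\Phi(E_k)$, and hence $E_{k+1}\subseteq{\approx_{k+1}}$;
\item $E_{k+1}$ contains every $\R$-ordered pair in $\Phi(E_k)$.
\end{enumerate}
\end{prop}
\begin{proof}
Given $E_k$, use Lemmata~\ref{lem:sig} and~\ref{lem:gset} to compute cosets $J(b,b')$ approximating $T_{\Phi(E_k)}(b,b')$. Obtain $E_{k+1}$ from them by Lemma~\ref{lem:closure}.

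The invariant equivalence $\Phi(E_k)$ contains all the generating pairs, so it contains $E_{k+1}$. The second inclusion in (1) follows by induction, as $\Phi$ is monotone.

For (2), write the pair as $(x_1b_1,x_2b_2)$ using Lemma~\ref{lem:frames}. The guided permutation $g=x_2^{-1}x_1$ belongs to $T_{\Phi(E_k)}(b_1,b_2)$, and hence to $J(b_1,b_2)$. So $(gb_1,b_2)\in E_{k+1}$, and we apply $x_2$.
\end{proof}

If $\R$ consists of all subsets of $[1,r]$, every pair with a common history is $\R$-ordered, so $E_B={\approx_B}$. With Lemma~\ref{lem:finite}, this proves Theorem~\ref{thm:p}(1).

\subsection{Ordering names by age}

For part (2), assume that $|H_0|>2r$. We shall find a set of ordered pairs that survives every round of partial refinement.

Call a pair of moves with the same label $(t,d)$ \emph{synchronous} if $d$ is in the registers of both source configurations or of neither. Other pairs of moves are awkward, because one side may store a name that the other has held for a long time. We avoid them by allowing extra starting pairs.

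\begin{defi}
A \emph{seed} is a pair in $\approx$, with history of size greater than $2r$, of one of two kinds:
\begin{enumerate}
\item[(a)] an image under $\Gamma$ of $(\kappa_1^0,\kappa_2^0)$ or $(\kappa_2^0,\kappa_1^0)$;
\item[(b)] a pair whose assignments differ in at most two registers.
\end{enumerate}
Let $M$ be the set of pairs reachable from seeds by zero or more synchronous pairs of moves, passing only through pairs in $\approx$.
\end{defi}

The relation $M$ is symmetric, invariant and contained in $\approx$. It is used only in the analysis.

Let $\R_0$ contain the sets that differ from some $[1,k]$, with $0\le k\le r$, in at most two elements. Let it also contain the preimages of the initial segments of $H_0$ under the two input assignments. Thus $|\R_0|=O(r^3)$.

Every seed is $\R_0$-ordered. For kind (a) this holds by construction. For kind (b), enumerate the history starting with $\rho_1(1),\dots,\rho_1(r)$. The preimages under $\rho_1$ are then of the form $[1,k]$, and those under $\rho_2$ differ from them only at registers where the assignments disagree. Now put
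\[
\R=\{W\cup X\mid W\in\W,\ X\in\R_0\},\qquad\text{so that }|\R|=O(wr^3).
\]

\begin{lem}\label{lem:age}
Every pair in $M$ is $\R$-ordered.
\end{lem}
\begin{proof}
Fix a sequence of synchronous steps from a seed to the pair. Call a step \emph{fresh} if its name is in the registers of neither side. Only fresh steps write registers or enlarge the history. Let $L$ be the set of names read at fresh steps.

Enumerate the final history as follows. First list $L$, ordered by the last fresh step at which each name was read, most recent first. Then list the remaining names in the order that makes the seed $\R_0$-ordered. Consider either side, with final assignment $\rho$.

An initial segment $I\subseteq L$ is the set of names read at fresh steps from some time $s$ onwards. If a register is written at or after time $s$, its final content is in $I$. If it is not, it holds one name throughout that period, so this name is not read at a fresh step of the period and is not in $I$. Hence $\rho^{-1}(I)$ is the write set of the path taken from time $s$. It belongs to $\R$ because $\emptyset\in\R_0$.

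Any longer initial segment has the form $L\cup I_0$, where $I_0$ is an initial segment for the seed. Let $W$ be the write set of the whole path. We have just seen that $\rho^{-1}(L)=W$, and the registers outside $W$ still have their contents from the seed. So $\rho^{-1}(L\cup I_0)=W\cup X$, where $X\in\R_0$ is the preimage of $I_0$ in the seed.
\end{proof}

\begin{lem}\label{lem:upto}
If $E$ is an equivalence containing $M$, then $M\subseteq\Phi(E)$.
\end{lem}
\begin{proof}
Let $(\kappa_1,\kappa_2)\in M$, with assignments $\rho_1,\rho_2$ and history $H$. By symmetry it suffices to answer a move $\kappa_1\xr{t,d}\kappa_1'$.

\emph{Case 1: $d$ is in the registers of both sides or of neither.} Since $\kappa_1\approx\kappa_2$, there is a move $\kappa_2\xr{t,d}\kappa_2'$ with $\kappa_1'\approx\kappa_2'$. The two moves are synchronous, so $(\kappa_1',\kappa_2')\in M$.

In the other cases $d\in H$. As $|H|>2r$, we can choose $e\in H\setminus(\rng(\rho_1)\cup\rng(\rho_2))$. Let $\tau$ be the transposition $(d\ e)$, which preserves $H$.

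\emph{Case 2: $d\in\rng(\rho_1)\setminus\rng(\rho_2)$.} Here $\tau\kappa_1\approx\tau\kappa_2=\kappa_2\approx\kappa_1$. So there is a move $\tau\kappa_1\xr{t,d}\lambda$ with $\kappa_1'\approx\lambda$. The assignments of $\kappa_1'$ and $\lambda$ are $\rho_1$ and $(\tau\rho_1)[j\mapsto d]$ for some $j$. They differ in at most two registers, so $(\kappa_1',\lambda)$ is a seed.

Applying $\tau$ gives $\kappa_1\xr{t,e}\tau\lambda$. By Case~1 there is a move $\kappa_2\xr{t,e}\mu$ with $(\tau\lambda,\mu)\in M$. Applying $\tau$ again gives $\kappa_2\xr{t,d}\tau\mu$ and $(\lambda,\tau\mu)\in M$. By transitivity, $(\kappa_1',\tau\mu)\in E$.

\emph{Case 3: $d\in\rng(\rho_2)\setminus\rng(\rho_1)$.} Here $\tau\kappa_1=\kappa_1$, so $\kappa_1\xr{t,e}\tau\kappa_1'$. By Case~1 there is a move $\kappa_2\xr{t,e}\mu$ with $(\tau\kappa_1',\mu)\in M$. Thus $\tau\kappa_2\xr{t,d}\tau\mu$ and $(\kappa_1',\tau\mu)\in M$.

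Since $\tau\kappa_2\approx\tau\kappa_1=\kappa_1\approx\kappa_2$, there is a move $\kappa_2\xr{t,d}\kappa_2'$ with $\tau\mu\approx\kappa_2'$. The assignments of these two configurations are $(\tau\rho_2)[j\mapsto d]$, for some $j$, and $\rho_2$. So $(\tau\mu,\kappa_2')$ is a seed, and $(\kappa_1',\kappa_2')\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}(2)]
Compute $\R$, run the algorithm of Proposition~\ref{prop:partial}, and accept if $(\kappa_1^0,\kappa_2^0)\in E_B$. This takes time $(Nw)^{O(1)}$. If the algorithm accepts, then $\kappa_1^0\approx_B\kappa_2^0$, and so $\kappa_1^0\sim\kappa_2^0$ by Lemma~\ref{lem:finite}.

Conversely, if $\kappa_1^0\sim\kappa_2^0$ then the input pair is a seed, by the same lemma. It therefore suffices to show that $M\subseteq E_k$ for all $k\le B$. This is clear for $k=0$. If $M\subseteq E_k$, then $M\subseteq\Phi(E_k)$ by Lemma~\ref{lem:upto}. By Lemma~\ref{lem:age} and Proposition~\ref{prop:partial}(2), we conclude that $M\subseteq E_{k+1}$.
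\end{proof}

A finite labelled transition system is a $1$-RA($SF$) that only ever reads its register, and bisimilarity of finite systems is P-complete~\cite{BGS92}. The upper bounds are thus tight in the following cases.

\begin{cor}
For each fixed $c\ge1$, the restriction of \FRAbs\ to instances with $r\le c\log_2 N$ is P-complete. So is the restriction of \RAbs\ to instances with $w\le N^c$.
\end{cor}

\begin{rem}
Automata that write their registers in cyclic order have $w\le r^2+1$. For another example, suppose that each state $q$ records a set $I(q)$ of registers already assigned: a transition writing $j$ requires $j\notin I(q)$ and adds $j$ to the set, while other transitions preserve it. Then every write set has the form $I(q')\setminus I(q)$, so $w\le|Q|^2$.

The second class includes the automata of Remark~\ref{rem:gi}. It also includes automata that offer Defender exponentially many register matchings, for instance by storing the $i$th pair of inputs in registers $2i-1$ and $2i$ in either order.
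\end{rem}

\begin{rem}\label{rem:open}
A single state with a loop writing each register already has $w=2^r$. Our algorithm remains sound for every family $\R$, and the write sets enter its analysis only through Lemma~\ref{lem:age}. To put \RAbs\ in P, it would suffice to construct in polynomial time a family $\R$ for which some set of $\R$-ordered pairs contains the input pair, if bisimilar, and satisfies Lemma~\ref{lem:upto}. We do not know whether such a family always exists.
\end{rem}

\section{Conclusion}

Bisimilarity under the discipline $SF$ is no harder than coset intersection. It is solvable in quasipolynomial time, and it is not NP-complete unless the polynomial hierarchy collapses. It is P-complete when there are logarithmically many registers and, for register automata, when there are polynomially many write sets. For the unrestricted problem we have neither a polynomial-time algorithm nor a reduction from graph isomorphism. What remains to be understood are automata with many registers that overwrite them in exponentially many patterns.

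\appendix

\section{Proofs from Section~\ref{sec:qp}}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
The restriction of $\sim$ to $\conf$ is a bisimulation of the finite system, and ${\approx}\subseteq{\approx_B}$. By Theorem~\ref{thm:mrt}, it remains to show that $\kappa_1^0\approx_B\kappa_2^0$ implies $\kappa_1^0\sim_B\kappa_2^0$. We prove by induction on $k$ that $\kappa_1\approx_k\kappa_2$ implies $\kappa_1\sim_k\kappa_2$ whenever the common history $H$ satisfies $|H|+k\le n$.

The case $k=0$ is trivial. Let $k>0$. The induction hypothesis gives $\kappa_1\sim_{k-1}\kappa_2$, and by symmetry it suffices to answer a move $\kappa_1\xr{t,d}\kappa_1'$ with $d\in\D$. If $d\in V$, use the answer from the finite system. The history grows by at most one name, so the induction hypothesis applies to the targets.

If $d\notin V$, choose $e\in V\setminus H$ and let $\tau=(d\ e)$. This transposition fixes $\kappa_1$ and $\kappa_2$, so $\kappa_1\xr{t,e}\tau\kappa_1'$. By the previous case there is a move $\kappa_2\xr{t,e}\lambda$ with $\tau\kappa_1'\sim_{k-1}\lambda$. Applying $\tau$ gives $\kappa_2\xr{t,d}\tau\lambda$ and $\kappa_1'\sim_{k-1}\tau\lambda$.
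\end{proof}

\section{Proofs from Section~\ref{sec:p}}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Let $E$ be the equivalence in question. The stabiliser of $b=b_{q,h}$ in $\Gamma$ is $\Sym([r+1,h])\times\Sym([h+1,n])$. Replace $J(b,b)$ by the hull of its union with this stabiliser. This does not change $E$, because the group $T_E(b,b)$ contains both.

Join $b$ and $b'$ by an edge when $J(b,b')\neq\emptyset$. Entries of the table between different connected components are empty. In one component, choose a root $b_0$. By composing coset representatives and their inverses along a spanning tree, obtain an element $a_b\in T_E(b_0,b)$ for each $b$ in the component. Let $G$ be the group generated by all the cosets $a_{b'}^{-1}J(b,b')a_b$ within the component. Generators for $G$ are computable in polynomial time. We claim that
\[
T_E(b,b')=a_{b'}\,G\,a_b^{-1}.
\]
The inclusion $\supseteq$ holds because $G\subseteq T_E(b_0,b_0)$.

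For the converse, send each configuration $xb$, with $b$ in the component, to the coset $xa_bG$. This map is well defined, since $J(b,b)$ contains the stabiliser of $b$. It commutes with the action of $\Gamma$, and it identifies $gb$ with $b'$ whenever $g\in J(b,b')$. It is therefore constant on the classes of $E$. So $g\in T_E(b,b')$ implies $ga_bG=a_{b'}G$, that is, $g\in a_{b'}Ga_b^{-1}$.
\end{proof}

\end{document}
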